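# On the spatial extent of the widest threshold exceedances of Gaussian random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extremal range is the distance from a site where a random field exceeds a threshold to the nearest site where it does not. We determine its upper tail up to a factor $1+o(1)$, at every fixed threshold, for smooth stationary Gaussian fields on $\mathbb R^d$, $d\ge2$, that are moving averages with a rapidly decaying kernel of nonzero integral. The covariance may change sign. More generally, the log-probability that the excursion set contains a dilated smooth domain $rK$ has a complete asymptotic expansion in integer powers of $r$. For isotropic fields, the first three terms are multiples of Lipschitz–Killing curvatures of $rK$. This part needs little more than one derivative, and in the plane it gives exact asymptotics in terms of area, perimeter and Euler characteristic. We deduce a Gumbel limit for the radius of the largest ball in the excursion set over a growing window.

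## 1. Introduction

The damage caused by a heat wave or a storm depends on the size of the region over which a critical level is exceeded. To measure this size, Cotsakis, Di Bernardino and Opitz [8] introduced the *extremal range*. They expressed the slope of its distribution function at zero through Lipschitz–Killing curvature densities, and studied how it shrinks as the threshold grows; see also [5]. These results describe small and typical exceedances. Risk assessment also requires the probability of an exceptionally wide exceedance, and the size of the widest one in a large region. The second question is the analogue for excursion sets of the largest inradius problem for tessellations [6].

Both questions concern the probability that a field stays above a level on a large set. This is the persistence problem of Rice [21] and Slepian [23]. On the line, Feldheim, Feldheim and Mukherjee [11] proved that an exponential rate exists under nearly optimal spectral conditions, and Feng and Muirhead [12] obtained a Poisson approximation for the largest gaps between zeros. On $\mathbb R^d$, Molchan [20] proved that the rate exists for nonnegative covariances, and the leading term of the logarithm for fields with a spectral singularity is studied in [10]. For stationary fields with rapidly decaying correlations in dimension $d\ge2$, we know of no result beyond the leading term. That term leaves the probability undetermined by a factor $\exp(o(r^d))$.

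We remove this factor. For smooth fields, the tail of the extremal range is asymptotic to the exponential of a polynomial of degree $d$. For isotropic planar fields, including all Matérn fields of smoothness $\nu>1$, every smooth domain $K$ satisfies
$$\mathbb P(X>u\text{ on }rK)\sim\exp\Big(-\theta_2\,\mathrm{Area}(K)\,r^2-\tfrac12\theta_1\,\mathrm{Perimeter}(K)\,r-\theta_0\,\chi(K)\Big),$$
where $\chi(K)$ is the Euler characteristic and the three constants do not depend on $K$. Formulas of this shape have been postulated for confined fluids [17]. Geometric expansions are known for dilute gases [7] and for Szegő-type determinants [25].

The proof has two main steps. The first is a mixing property, in the spirit of [9], for the field conditioned to exceed an arbitrary barrier. We use the known strategy of combining a spectral gap with a bound on the speed of propagation [1, 13]. Here the constraints are hard and form a continuum, so the interaction is unbounded. We show that few constraints are close to active at any time, which splits the dynamics into small clusters, much as for Brownian hard balls [24]. The second step treats curved boundaries. After a negligible noise is added, bending the boundary becomes an absolutely continuous change of Gaussian measure whose cost is only polynomial.

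Section 2 fixes the setting. Section 3 states the expansions, and Section 4 treats the largest extremal range. Appendix A lists the classical results that we use, and Appendix B contains the proofs.

## 2. The extremal range and the cost of an exceedance

Throughout, $d\ge2$ and the threshold $u\in\mathbb R$ is fixed. We write $B(x,r)$ for the closed ball, $\kappa_d$ for the volume of the unit ball, $\mathcal L_d$ for Lebesgue measure, and $\Phi$ for the standard normal distribution function. The unit cubes are $Q_z=z+[0,1)^d$, $z\in\mathbb Z^d$. The notation $O(r^{-\infty})$ means $O(r^{-N})$ for every $N$.

**Definition 1** (Extremal range [8]). For a continuous field $X$, let $E_X(u)=\{x:X(x)>u\}$ and $\tilde R^{(u)}(x)=\mathrm{dist}(x,E_X(u)^c)$. The *extremal range* $R_0^{(u)}$ has the law of $\tilde R^{(u)}(0)$ given $X(0)>u$.

**Assumption 1.** We have $X=q*W$, where $W$ is white noise, $\|q\|_2=1$ and $\int q>0$. For some $\sigma>1$, the function $(1+|x|^2)^Nq(x)$ belongs to the Sobolev space $H^\sigma(\mathbb R^d)$ for every $N$.

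We write $\sigma=\infty$ when $q$ is a Schwartz function. We fix $0<\beta<\min(1,\sigma-1)$, so that $X$ has $C^{1,\beta}$ paths.

**Example 1.** The Matérn field has $\hat q(\lambda)\propto(a^2+|\lambda|^2)^{-\nu/2-d/4}$ and satisfies Assumption 1 when $\nu>1$. The squared exponential covariance has $\sigma=\infty$. So does $\hat q(\lambda)\propto(\epsilon+|\lambda|^2)e^{-|\lambda|^2}$, whose covariance changes sign for small $\epsilon>0$.

**Definition 2** (Barriers and costs). A *barrier* is a function $v:\mathbb R^d\to[-\infty,u]$ whose *support* $\{v>-\infty\}$ is bounded. For barriers $a$ and $v$, set
$$F(v)=-\log\mathbb P(X\ge v\text{ everywhere}),\qquad F(a\mid v)=F(a\vee v)-F(v).$$
We write $F(K;v)$ for the cost of the barrier equal to $v$ on $K$ and to $-\infty$ elsewhere, and $F(K)=F(K;u)$.

For compact $K$ we have $\mathbb P(\min_KX=u)=0$, by (B.2) below. Hence $F(K)=-\log\mathbb P(K\subset E_X(u))$, and
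$$\mathbb P(R_0^{(u)}>r)=\frac{e^{-F(B(0,r))}}{1-\Phi(u)}.\tag{1}$$

**Definition 3** (Lipschitz–Killing curvatures). A *smooth domain* $K$ is the closure of a nonempty bounded open set with $C^\infty$ boundary. Let $k_1,\dots,k_{d-1}$ be its principal curvatures, positive for a ball. Set
$$C_d(K)=\mathcal L_d(K),\qquad C_{d-1}(K)=\frac12\int_{\partial K}dp,\qquad C_{d-2}(K)=\frac1{2\pi}\int_{\partial K}\sum_ik_i(p)\,dp.$$
For $d=2$, $C_0(K)$ is the Euler characteristic.

## 3. Linking the tail of the extremal range and the Lipschitz–Killing curvatures

The first result says that the extra cost of a constraint is almost unaffected by distant constraints, however many there are.

**Theorem 1.** *Under Assumption 1, there are constants $C$ and $C_N$, $N\ge1$, with the following property. Let $a$ be a barrier whose support meets at most $n$ unit cubes. Let $v,v'$ be barriers that coincide within distance $L\ge1$ of that support. Then*
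$$0\le F(a\mid v)\le Cn,\qquad|F(a\mid v)-F(a\mid v')|\le C_N\,n\,L^{-N}.$$

Theorem 1 allows $F$ to be written as the integral of a local density. Expanding this density near a curved boundary gives our main result.

**Theorem 2.** *Suppose that Assumption 1 holds with $\sigma=\infty$. For every smooth domain $K$ there are real numbers $a_j=a_j(K,u)$, $j\ge0$, such that for every $n$,*
$$-\log\mathbb P\big(rK\subset E_X(u)\big)=\sum_{j=0}^na_j\,r^{d-j}+O(r^{d-n-1}),\qquad r\to\infty.$$
*Moreover $a_0=\theta\,\mathcal L_d(K)$, where $\theta=\theta(u)\in(0,\infty)$ does not depend on $K$.*

For isotropic fields, the first three terms can be identified under much weaker smoothness.

**Theorem 3.** *Suppose that Assumption 1 holds and that $X$ is isotropic. There are constants $\theta_d=\theta\in(0,\infty)$ and $\theta_{d-1},\theta_{d-2}\in\mathbb R$, depending only on $u$ and the law of $X$, such that every smooth domain $K$ satisfies*
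$$-\log\mathbb P\big(rK\subset E_X(u)\big)=\sum_{j=d-2}^d\theta_j\,C_j(K)\,r^j+O(r^{d-2-\beta/4}).$$

The three theorems are proved in Appendix B.

**Corollary 1.** *Under the hypotheses of Theorem 2, there is a polynomial $P_u$ of degree $d$, with leading coefficient $\theta\kappa_d$, such that*
$$\mathbb P(R_0^{(u)}>r)=\big(1+O(r^{-1})\big)\,e^{-P_u(r)}.$$
*Under the hypotheses of Theorem 3 with $d=2$,*
$$\mathbb P(R_0^{(u)}>r)=\frac{1+O(r^{-\beta/4})}{1-\Phi(u)}\,\exp\big(-\pi\theta_2r^2-\pi\theta_1r-\theta_0\big).$$

*Proof.* Take $K=B(0,1)$, with $n=d$ in Theorem 2, and use (1). ∎

## 4. Asymptotics for large observation windows

In this section, $X$ is isotropic and satisfies Assumption 1. For a Lipschitz function $h$ on $\mathbb S^{d-1}$, let
$$B_{r,h}=\{te:e\in\mathbb S^{d-1},\ 0\le t\le r+h(e)\}.$$
The norm $\|\cdot\|_{\rm Lip}$ is the supremum norm plus the Lipschitz constant. The next result says that a layer far thinner than the correlation length has the same cost per unit volume as the bulk.

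**Proposition 1.** *There is $c>0$ such that, uniformly for $r^{-d}\le\delta\le r^{-1/3}$ and $\|h\|_{\rm Lip}\le\delta$,*
$$F(B_{r,h})-F(B(0,r))=\theta r^{d-1}\int_{\mathbb S^{d-1}}h(e)\,de+O(\delta r^{d-1-c}).$$

This determines how far a large ball can be moved inside the excursion set. Put
$$b_r=\theta r^{d-1},\qquad \mathcal Z_r=\{y:B(y/b_r,r)\subset E_X(u)\}.$$
Let $\mathcal Z=\{y:y\cdot e_i\le t_i\text{ for all }i\}$, where $(e_i,t_i)$ is a Poisson process on $\mathbb S^{d-1}\times(0,\infty)$ with intensity $de\,dt$. This is the zero cell of an isotropic Poisson hyperplane tessellation.

**Corollary 2.** *For all $y_1,\dots,y_k\in\mathbb R^d$, as $r\to\infty$,*
$$\mathbb P(y_1,\dots,y_k\in \mathcal Z_r\mid0\in \mathcal Z_r)\to\mathbb P(y_1,\dots,y_k\in \mathcal Z).$$

*Proof.* Let $y_0=0$ and $s_i=y_i/b_r$. Then $\bigcup_iB(s_i,r)=B_{r,h}$ with
$$h(e)=\max_i\Big(s_i\cdot e+\sqrt{r^2-|s_i|^2+(s_i\cdot e)^2}-r\Big).\tag{2}$$
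Since $\|h\|_{\rm Lip}=O(1/b_r)$, Proposition 1 shows that the conditional probability tends to $\exp(-\int\max_i(y_i\cdot e)\,de)$, which is the stated limit. ∎

Now let $M_n=\max_{x\in[0,n]^d}\tilde R^{(u)}(x)$, and define
$$I(r)=\kappa_d\Big(\frac{\kappa_{d-1}b_r}{2}\Big)^d\,\mathbb P\big(B(0,r)\subset E_X(u)\big).$$

**Theorem 4.** *For large $n$, let $r_n$ be the largest solution of $n^dI(r)=1$. Then $r_n\sim(d\log n/(\theta\kappa_d))^{1/d}$, and for every $t\in\mathbb R$,*
$$\mathbb P\big(d\kappa_d\,\theta\, r_n^{d-1}(M_n-r_n)\le t\big)\to\exp(-e^{-t}).$$
*For $d=2$, the variable*
$$\pi\theta_2M_n^2+\pi\theta_1M_n+\theta_0-\log(2\theta_2n^2\log n)$$
*converges in law to the same Gumbel distribution.*

The prefactor in $I(r)$ is the one in Janson's theorem on the largest ball avoiding a random point set [15], with $\theta$ as the intensity of the points. Our proof combines Corollary 2 with Berman's sojourn method [4].

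**Remark 1** (High thresholds). For $u\ge0$,
$$\frac u{\int q}\le\sqrt{2\theta(u)}\le\frac u{\int q}+\sqrt{2\theta(0)}.$$
For the first bound, $rK\subset E_X(u)$ implies $\int_{rK}X\ge u\mathcal L_d(rK)$, and this integral has variance asymptotic to $(\int q)^2\mathcal L_d(rK)$. For the second, apply (A2) below to the shift equal to $(u+\epsilon)/\int q$ on the $\sqrt r$-neighbourhood of $rK$, and let $r\to\infty$ and then $\epsilon\to0$. The limit of $M_n/(\log n)^{1/d}$ is therefore of order $u^{-2/d}$ for large $u$, whereas the typical extremal range is of order $u^{-1}$ [8].

## 5. Conclusion

Lipschitz–Killing curvatures govern both ends of the distribution of the extremal range of an isotropic Gaussian field. Those of the excursion set give its behaviour near zero [8], and those of the ball give the leading terms of its tail. Our constants are defined by convergent local approximations and are not given in closed form. For fields of finite smoothness in dimension $d\ge3$, we obtain three terms and the Gumbel law, but not the complete expansion. Slowly decaying covariances, and thresholds that grow with $r$, are not covered.

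## Appendix A. Technical tools

**(A1)** *Entropy and concentration bounds* [2]. We have $\mathbb E\|f*W\|_{C^{1,\beta}(Q_0)}\le C\|f\|_{H^\sigma}$. If a Gaussian field $\Delta$ satisfies $\mathbb E\|\Delta\|\le\epsilon$ in a supremum or Hölder norm, then $\mathbb P(\|\Delta\|>t\epsilon)\le Ce^{-ct^2}$.

**(A2)** *Shift inequality* [18]. For $h\in L^2$ and measurable $G$, replacing $W$ by $W+h$ changes $\Phi^{-1}(\mathbb P(W\in G))$ by at most $\|h\|_2$.

**(A3)** *Log-concave perturbations.* Let the probability measure $\mu$ have a log-concave density with respect to a finite-dimensional standard Gaussian measure $\gamma$, and let $m$ be its mean. Then $\int f(w-m)\,d\mu\le\int f\,d\gamma$ for convex $f$ [14]. Also, $\mu$ satisfies the Poincaré inequality with constant 1, so its Langevin semigroup satisfies $\mathrm{Var}_\mu(P_tf)\le e^{-2t}\mathrm{Var}_\mu(f)$ [3].

**(A4)** *Quadratic polynomials* [16]. If $f$ is a complex polynomial of degree at most two in a Gaussian vector and $\mathbb E|f|^2\le\epsilon^2$, then $\mathbb Ee^{c|f|/\epsilon}\le C$, with absolute constants.

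**(A5)** *The zero cell* [22, Sections 10.3–10.4]. The expectation $\mathbb E[1/\mathcal L_d(\mathcal Z)]$ is the cell intensity of the tessellation. In our normalization it equals $\kappa_d(\kappa_{d-1}/2)^d$.

## Appendix B. Proofs

Constants may depend on $d$, $q$, $u$ and on parameters declared fixed. They never depend on a barrier.

### B.1. Truncation and shifts

Let $0\le\zeta\le1$ be smooth, equal to 1 on $B(0,1/2)$ and supported in $B(0,1)$. Put $q_\ell=\zeta(\cdot/\ell)q$ and $q_\infty=q$. Write $X_\ell(x)=\langle g_x,W\rangle$ with $g_x=q_\ell(x-\cdot)$. By Assumption 1 and (A1), uniformly in $\ell\ge1$,
$$\mathbb E\sup_{Q_0}|X_\ell|\le C,\qquad\mathbb E\sup_{Q_0}|X-X_\ell|=O(\ell^{-\infty}),\qquad|\langle g_x,g_{x'}\rangle|\le C_N(1+|x-x'|)^{-N}.$$

For $b\ge1$, the function $\omega(x)=(1+|x|/b)^{-d-1}$ satisfies
$$|\omega(x-y)-\omega(x)|\le Cb^{-1}(1+|y|)^{d+1}\omega(x).$$
Since $\int q>0$, we can fix $b$ and $\ell_0$ so that $c\omega\le q_\ell*\omega\le C\omega$ for all $\ell\in[\ell_0,\infty]$. A fixed multiple $h_z$ of $\omega(\cdot-z)$ then satisfies
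$$\mathbf 1_{Q_z}(x)\le\langle h_z,g_x\rangle\le C(1+|x-z|)^{-d-1},\qquad\Big\|\sum_zt_zh_z\Big\|^2\le C\sum_zt_z^2.\tag{B.1}$$
By duality, $\sum_z\langle h_z,f\rangle^2\le C\|f\|^2$.

**Lemma 1.** *Fix $A\ge1$. Let $K$ be compact and $\Psi:K\to B(0,r)$ continuous. Let $G\subset C(K)$ be an increasing Borel set with $\mathbb P(X\circ\Psi\in G)\ge e^{-r^A}$. Let $\Delta$ be a continuous Gaussian field on $K$, possibly dependent on $X$, with $\mathbb E\sup|\Delta|\le\epsilon\le r^{-2A-d}$. Then, as $r\to\infty$,*
$$\log\mathbb P(X\circ\Psi+\Delta\in G)-\log\mathbb P(X\circ\Psi\in G)=O(r^{2A+d}\epsilon)+O(r^{-\infty}).$$

*Proof.* Let $h$ be the sum of the $h_z$ over cubes meeting $B(0,r)$. Then $q*h\ge1$ on this ball and $\|h\|\le Cr^{d/2}$. Apply (A2) to $th$, and use the monotonicity of $G$ and the bound $(\log\Phi)'(x)\le C(1+x_-)$. For constants $|t|\le1$ this gives
$$|\log\mathbb P(X\circ\Psi+t\in G)-\log\mathbb P(X\circ\Psi\in G)|\le Cr^{A+d}|t|.\tag{B.2}$$
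Take $t=\pm\epsilon r^A$. By (A1), $\mathbb P(\sup|\Delta|>|t|)\le Ce^{-cr^{2A}}=e^{-r^A}O(r^{-\infty})$. ∎

### B.2. Proof of Theorem 1

The graph of a barrier is separable and the fields are continuous. So $\{X_\ell\ge v\}$ is a decreasing limit of such events for barriers with finite support, and it suffices to prove uniform estimates for those.

Only finitely many sites are then involved. We project $W$ and the $h_z$ on a finite-dimensional space $H\subset L^2$ containing the corresponding $g_x$. This preserves (B.1) at those sites. Let $\gamma$ be the standard Gaussian measure on $H$.

Let $v$ have finite support $S$, and put $\mathcal A=\{X_\ell\ge v\}$ and $\mu=\gamma(\cdot\mid\mathcal A)$. Call $Q_z$ *$\delta$-active* if $X_\ell(x)\le v(x)+\delta$ for some $x\in S\cap Q_z$.

We also use the probability measures $\mu_k$ with Lebesgue density proportional to $e^{-U_k}$, where
$$U_k(w)=\tfrac12\|w\|^2+k\sum_{x\in S}\big(v(x)-\langle g_x,w\rangle\big)_+^2.$$
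As $k\to\infty$, they converge to $\mu$ in total variation, and their means converge.

**Lemma 2.** *There are $C,c,c_0>0$ such that, uniformly in $v$ and $\ell\in[\ell_0,\infty]$:*

1. *the mean $m$ of $\mu$ satisfies $|\langle h_z,m\rangle|\le C$ and $|\langle g_x,m\rangle|\le C$;*
2. *$\mu(X_\ell\ge a)\ge c$ for every barrier $a$ with finite support in one unit cube;*
3. *for $\delta\le1$, any $n$ distinct cubes are all $\delta$-active with $\mu$-probability at most $C^n\delta^{c_0n}$.*

*Proof.* (1) We work under $\mu_k$, with $m$ its mean, and then let $k\to\infty$. Put $p_x=2k(v(x)-X_\ell(x))_+$. Integration by parts gives, for Lipschitz $G$,
$$\mathbb E[G\langle h,W\rangle]=\mathbb E[\partial_hG]+\sum_{x\in S}\langle h,g_x\rangle\,\mathbb E[Gp_x].\tag{B.3}$$
Taking $G=1$ shows that $m=\sum_x\pi_xg_x$, where $\pi_x=\mathbb Ep_x\ge0$. Let $P_z=\sum_{x\in S\cap Q_z}\pi_x$, and let $P^*=P_{z_0}$ be the largest of these numbers. It suffices to show $P^*\le C$.

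Let $G_z=\max_{x\in S\cap Q_z}|\langle g_x,W-m\rangle|$. This function is 1-Lipschitz, and $\mathbb EG_z^2\le C$ by (A3). If $x\in Q_z$ and $p_x>0$, then $\langle g_x,m\rangle\le u+G_z$. By (B.1), (B.3) and (A3),
$$\sum_{x\in S\cap Q_z}\pi_x\langle g_x,m\rangle\le uP_z+\mathbb E[G_z\langle h_z,W\rangle]+\|h_z\|\le C(1+P^*).\tag{B.4}$$

For $D\ge1$, put $w_z=(1+|z-z_0|/D)^{-d}$ and $w(x)=w_z$ on $Q_z$. Then
$$\sum_xw(x)^2\pi_x\langle g_x,m\rangle=\Big\|\sum_xw(x)\pi_xg_x\Big\|^2+\frac12\sum_{x,x'}(w(x)-w(x'))^2\pi_x\pi_{x'}\langle g_x,g_{x'}\rangle.$$
Since $\langle h_z,\sum_xw(x)\pi_xg_x\rangle\ge w_zP_z$, the first term on the right is at least $c\sum_zw_z^2P_z^2$. Since
$$|w_z-w_{z'}|\le CD^{-1}(1+|z-z'|)^d\min(w_z,w_{z'}),$$
the second is at most $CD^{-2}\sum_zw_z^2P_z^2$ in absolute value. Fix $D$ large and sum (B.4) with weights $w_z^2$. This yields $(P^*)^2\le C(1+P^*)$, as required.

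(2) Let $\mathcal N\subset\mathcal A$. By the Cameron–Martin formula, the Cauchy–Schwarz inequality and (A3),
$$\frac{\gamma(\mathcal N+h)}{\gamma(\mathcal A)}=\mathbb E_\mu\big[\mathbf 1_{\mathcal N}e^{-\langle h,W\rangle-\|h\|^2/2}\big]\ge\mu(\mathcal N)^2e^{-\langle h,m\rangle-\|h\|^2}.\tag{B.5}$$
Suppose that $a$ is supported in $Q_z$. By part 1 and (A3), the event $\mathcal N=\mathcal A\cap\{X_\ell\ge-C\text{ on the support of }a\}$ has $\mu(\mathcal N)\ge1/2$. For $h=(C+|u|)h_z$ we have $\mathcal N+h\subset\mathcal A\cap\{X_\ell\ge a\}$. Now apply (B.5).

(3) Fix an integer $D$ such that $\sum_{z'\in z+D\mathbb Z^d,\,z'\ne z}\langle h_{z'},g_x\rangle\le1/2$ for $x\in Q_z$. Among the $n$ cubes, keep a set $J$ of at least $n/D^d$ whose indices are congruent modulo $D$. Let $\mathcal N\subset\mathcal A$ be the event that these are all $\delta$-active. For $t\in[0,1]^J$, put $h^t=\sum_{z\in J}t_zh_z$.

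Suppose that $w-h^t$ and $w-h^{t'}$ both lie in $\mathcal N$, and choose $z$ with $|t_z-t'_z|=\|t-t'\|_\infty$. On $Q_z$, the difference of the two fields has constant sign and size at least $\|t-t'\|_\infty/2$. Both values of $\min_{S\cap Q_z}(X_\ell-v)$ lie in $[0,\delta]$, so $\|t-t'\|_\infty\le2\delta$. Moreover, $w-h^t\in\mathcal N$ implies $w\in\mathcal A$. By Fubini's theorem,
$$\int_{[0,1]^J}\gamma(\mathcal N+h^t)\,dt\le(2\delta)^{|J|}\gamma(\mathcal A).$$
Since $\langle h^t,m\rangle+\|h^t\|^2\le C|J|$, (B.5) gives $\mu(\mathcal N)^2\le(C\delta)^{|J|}$. Take $c_0=1/(2D^d)$. ∎

**Lemma 3.** *Let $a,a',v$ be barriers supported in $B(0,r)$. Suppose that $a$ and $a'$ are each supported in one unit cube, and that their supports are at distance at least $r/4$. Then, uniformly, $F(a\mid a'\vee v)-F(a\mid v)=O(r^{-\infty})$.*

*Proof.* Assume that all supports are finite. Set
$$\alpha=2+\frac{2(d+1)}{c_0},\quad\ell=r^{1/(\alpha+2)},\quad\delta=\ell^{-(d+1)/c_0},\quad\tau=\frac{\delta^2}\ell,\quad J=\lceil\ell^\alpha\rceil,\quad T=J\tau\ge\ell.$$
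Take $H=\bigoplus_zH_z$, where $H_z$ is spanned by the functions $g_x\mathbf 1_{Q_z}$, with $x$ in the three supports. For a set $\Lambda$ of cubes, let $\Pi_\Lambda$ be the projection on $\bigoplus_{z\in\Lambda}H_z$, and solve
$$dW_t^\Lambda=-\Pi_\Lambda\nabla U_k(W_t^\Lambda)\,dt+\sqrt2\,\Pi_\Lambda\,d\mathsf B_t,\qquad W_0^\Lambda=W_0\sim\mu_k.$$
The same $W_0$ and the same Brownian motion $\mathsf B$ are used for all $\Lambda$. The drift is Lipschitz, and each process is stationary and reversible with law $\mu_k$.

We use three choices of $\Lambda$. The set of all cubes gives a process $W_t$. The cubes within distance $r/10$ of the supports of $a$ and of $a'$ form disjoint sets $\Lambda_1$ and $\Lambda_2$.

*Step 1: a good event.* Fix $n$. Let $\mathcal G$ be the event that, for each of the three processes and each $j<J$:

- at time $j\tau$, no $n$ distinct $\delta$-active cubes have indices within distance $6n\ell$ of one another;
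- during $[j\tau,(j+1)\tau]$, the field at each $x\in S$ stays within $\delta$ of its value at time $j\tau$.

By Lemma 2, the first condition fails for a given $j$ with probability at most $C_nr^d\ell^{dn}\delta^{c_0n}=C_nr^d\ell^{-n}$, once $k$ is large.

For the second we use the decomposition of Lyons and Zheng [19]. The martingale part $N_t=\sqrt2\,\Pi_\Lambda\mathsf B_t$ is a functional of the path on $[0,\tau]$. Let $\hat N$ be the same functional of the reversed path. It has the same law as $N$, and the drift cancels in
$$2(W_t^\Lambda-W_0^\Lambda)=N_t-(\hat N_\tau-\hat N_{\tau-t}).$$
By Jensen's inequality, $\mathbb E\max_{x\in S\cap Q_z}|\langle g_x,N_\tau\rangle|\le C\sqrt\tau$. By Lévy's inequality and (A1), the second condition fails in a given cube and time step with probability at most $Ce^{-c\ell}$. Hence $\mathbb P(\mathcal G^c)\le C_nr^{d+1}\ell^{-n}$ for large $k$.

*Step 2: finite speed.* Work on $\mathcal G$ and compare $W$ with $W^{\Lambda_1}$ during one time step. Mark the cubes that are $\delta$-active for either process at the start of the step. Sites outside marked cubes contribute nothing to either drift during the step.

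Join two cubes if both meet $B(x,\ell)$ for a common site $x\in S$ lying in a marked cube. A set of $2n$ marked cubes connected by jumps of length at most $3\ell$ would violate the first condition. So every component $\Gamma$ of this graph has diameter at most $10n\ell$.

If $\Gamma\subset\Lambda_1$, then $\Pi_\Gamma W$ and $\Pi_\Gamma W^{\Lambda_1}$ solve the same closed integral equation during the step, with the same noise and a Lipschitz drift. By Gronwall's lemma, if they agree at the start, they agree at the end. Disagreement therefore advances from the complement of $\Lambda_1$ by at most $10n\ell$ per step, and by $10n\ell J=o(r)$ in total. The same holds for $\Lambda_2$.

*Step 3: decorrelation.* Let $f$ and $f'$ be the indicators of $\{X_\ell\ge a\}$ and $\{X_\ell\ge a'\}$. For large $r$, Step 2 gives $f(W_T)=f(W_T^{\Lambda_1})$ and $f'(W_T)=f'(W_T^{\Lambda_2})$ on $\mathcal G$. The two localized processes are independent given $W_0$. Hence
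$$\mu_k(ff')=\mu_k(P_Tf\cdot P_Tf')+O(\mathbb P(\mathcal G^c))=\mu_k(f)\mu_k(f')+O\big(e^{-2T}+\mathbb P(\mathcal G^c)\big),$$
where the last step uses (A3). Let $k\to\infty$. Since $n$ is arbitrary and $\mu(f),\mu(f')\ge c$,
$$\log\frac{\mu(ff')}{\mu(f)\mu(f')}=O(r^{-\infty}).$$

This is the assertion for $X_\ell$. By Lemma 2(2) with $\ell=\infty$, applied cube by cube, every barrier supported in $B(0,r)$ costs at most $Cr^d$. Lemma 1 therefore lets us replace $X_\ell$ by $X$ in each of the four probabilities involved. ∎

*Proof of Theorem 1.* The chain rule $F(a\vee a'\mid v)=F(a\mid v)+F(a'\mid a\vee v)$ and stationarity reduce the theorem to $a$ supported in $Q_0$. The first bound is then Lemma 2(2).

Let $v_r$ be the restriction of $v$ to $B(0,r)$. Pass from $v_{r/2}$ to $v_r$ one cube at a time. Lemma 3, used $O(r^d)$ times, gives $F(a\mid v_r)-F(a\mid v_{r/2})=O(r^{-\infty})$. Summing over $r=L,2L,4L,\dots$ gives $F(a\mid v)-F(a\mid v_{L/2})=O(L^{-\infty})$. For large $L$ we have $v_{L/2}=v'_{L/2}$, and bounded $L$ is covered by the first bound. ∎

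### B.3. A local density for the cost

Let $\phi\ge0$ be smooth and supported in $[-1,1]^d$, with $\sum_z\phi(\cdot-z)=1$. Order $\mathbb Z^d$ lexicographically. For large $L$, define
$$v^+(y)=u-L\sum_{z\succ0}\phi(y/L-z),\qquad v^-(y)=v^+(y)-L\phi(y/L).$$
These functions are at most $u$ and satisfy $|\partial^\alpha v^\pm|\le C_\alpha L^{1-|\alpha|}$. For closed $K$, put
$$\varphi_L(K)=L^{-d}\big[F(K\cap B(0,dL);v^+)-F(K\cap B(0,dL);v^-)\big].$$

The functions $v^\pm$ differ only on $[-L,L]^d$. So Theorem 1 gives $0\le\varphi_L\le C$ and, for compact $K$,
$$L^d\varphi_L(K)=F(K;v^+)-F(K;v^-)+O(L^{-\infty}).\tag{B.6}$$

**Lemma 4.** *For fixed $A$, uniformly over compact $K\subset B(0,L^A)$,*
$$F(K)=\int_{\mathbb R^d}\varphi_L(K-x)\,dx+O(L^{-\infty}).$$

*Proof.* For each $x$, the sum over $z\in\mathbb Z^d$ of
$$F\big(K;v^+(\cdot-x-Lz)\big)-F\big(K;v^-(\cdot-x-Lz)\big)$$
has polynomially many nonzero terms, and it telescopes to $F(K;u)-F(K;u-L)$. By (A1) and a union bound, $F(K;u-L)=O(L^{-\infty})$. Apply stationarity and (B.6), and average over $x\in[0,L)^d$. ∎

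Let $K$ be a smooth domain and $p\in\partial K$, with outward normal $n_p$. Write $y'$ for the projection of $y$ on $n_p^\perp$. Near $p$, the domain is $\{p+y:y\cdot n_p\le f_p(y')\}$, where $f_p(y')=-\frac12\sum_ik_i(p)y_i^2+O(|y'|^3)$ in principal coordinates. For $|\rho|\le dL$, put
$$K_{p,\rho}=\{y:|y'|\le dL,\ -3dL\le y\cdot n_p\le\rho\},\qquad\Psi_t(y)=y+t^{-1}f_p(ty')\,n_p,$$
with $\Psi_0$ the identity. Note that $K_{p,\rho}\subset B(0,4dL)$.

Let $L^3\le r\le L^A$. If $x=rp-\rho n_p$, then $rK-x$ and $\Psi_{1/r}K_{p,\rho}$ coincide in $B(0,dL)$. If $x$ is farther than $dL$ from $\partial(rK)$, then $\varphi_L(rK-x)$ equals $\theta^{(L)}:=\varphi_L(\mathbb R^d)$ inside $rK$ and $0$ outside. Lemma 4 becomes
$$\begin{aligned}F(rK)={}&\theta^{(L)}\mathcal L_d(K)r^d+O(L^{-\infty})\\&+r^{d-1}\int_{\partial K}\int_{-dL}^{dL}\big[\varphi_L(\Psi_{1/r}K_{p,\rho})-\theta^{(L)}\mathbf 1_{\rho>0}\big]\prod_i\Big(1-\frac{\rho k_i(p)}r\Big)d\rho\,dp.\end{aligned}\tag{B.7}$$

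Two further observations serve both Theorem 2 and Theorem 3.

*Matching of scales.* Let $J$ be an integer and $\gamma_0>J$. Suppose that, for all large $L$ and $L^A\le r\le4L^A$,
$$F(rK)=\sum_{j=0}^Ja_{j,L}\,r^{d-j}+O(r^{d-\gamma_0}).\tag{B.8}$$
Take $L_k=2^{k/A}$ and compare the formulas for $L_k$ and $L_{k+1}$ on $[2^{k+1},2^{k+2}]$. Equivalence of norms on the span of the functions $r^{d-j}$ gives
$$|a_{j,L_k}-a_{j,L_{k+1}}|\le C2^{-k(\gamma_0-j)}.$$
So the coefficients converge, and (B.8) holds for all large $r$ with their limits.

*Positivity.* For a large spacing $D$, the covariance matrix of $X$ on any $n$ points of $D\mathbb Z^d$ has spectrum in $[1-\epsilon,1+\epsilon]$. Comparing densities, the probability that all $n$ values are at least $u$ is at most
$$\Big[\sqrt{\tfrac{1+\epsilon}{1-\epsilon}}\,\Big(1-\Phi\big(u/\sqrt{1+\epsilon}\big)\Big)\Big]^n.$$
The bracket is less than 1 for small $\epsilon$. Hence $F(rK)\ge cr^d$ for large $r$.

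From now on, $M$ denotes an exponent that may increase from line to line. It depends only on $d$, $\beta$ and the order $n$ of the expansion. In particular, it does not depend on the fixed exponents $A$ and $N$ below, although the implied constants may.

### B.4. Proof of Theorem 2

Assume $\sigma=\infty$. Let $Y$ be an independent moving average whose kernel has Fourier transform $(1+|\lambda|^2)^{-d}$. Fix $N$ and put $\eta=L^{-N}$. For a signed measure $\psi$ with finite support in $B(0,4dL)$, define the norm
$$\|\psi\|_*^2=\mathrm{Var}\int(X+\eta Y)\,d\psi=(2\pi)^{-d}\int\big(|\hat q|^2+\eta^2(1+|\lambda|^2)^{-2d}\big)|\hat\psi|^2\,d\lambda.$$
The point of the next lemma is that the power of $L$ does not depend on $N$.

**Lemma 5.** *For all multi-indices $\alpha,i,j$,*
$$\|\lambda^\alpha\,\partial^i\hat q\,\partial^j\hat\psi\|_2\le C_{\alpha,i,j,N}\,L^{|\alpha|+2|i|+2|j|}\,\|\psi\|_*.$$

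*Proof.* We have $\psi=\zeta(\cdot/(8dL))\psi$. Taking Fourier transforms and using the Cauchy–Schwarz inequality,
$$|\partial^j\hat\psi(\lambda)|\le C_jL^{|j|+d}(1+|\lambda|)^{2d}\eta^{-1}\|\psi\|_*.$$
As $\hat q$ is a Schwartz function, the region $|\lambda|>L$ contributes $O(\|\psi\|_*)$. It therefore suffices to treat $\alpha=0$.

Tile $\mathbb R^d$ by cubes $\mathcal I$ of side $L^{-2}$. On each cube, let $P$ and $R$ be the Taylor polynomials of degree $k-1$ of $\hat q$ and $\hat\psi$ at its centre. Taylor's formula gives
$$|\partial^i\hat q\,\partial^j\hat\psi-\partial^iP\,\partial^jR|\le C_kL^{-k+2|i|+2|j|+d}\eta^{-1}(1+|\lambda|)^{-d}\|\psi\|_*,$$
and likewise for $i=j=0$. Fix $k$ so large that both errors have $L^2$ norm $O(\|\psi\|_*)$.

A product of nonzero polynomials is nonzero. By compactness and scaling, all polynomials $P,R$ of degree less than $k$ thus satisfy
$$\|\partial^iP\,\partial^jR\|_{L^2(\mathcal I)}\le C_kL^{2|i|+2|j|}\|PR\|_{L^2(\mathcal I)}.$$
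Square, sum over $\mathcal I$, and use $\|\hat q\hat\psi\|_2\le C\|\psi\|_*$. ∎

**Lemma 6.** *For each $n$ there is $M$ with the following property. Fix $A>M$, and let $v=v^\pm$. There are numbers $c_j=c_j(p,\rho,L)=O(L^M)$, measurable in $(p,\rho)$, such that uniformly in $(p,\rho)$ and $L^{-A}\le t\le L^{-M}$,*
$$F(\Psi_tK_{p,\rho};v)=\sum_{j=0}^nc_jt^j+O(L^Mt^{n+1}).$$

*Proof.* On $K_{p,\rho}$ we have $\partial_t^j\Psi_t=O(L^{j+1})$, and at $t=0$ this derivative is a polynomial in $y$ with bounded coefficients. Taylor's formula gives
$$(X-v)\circ\Psi_t=\sum_{j=0}^nt^jD_j(X-v)+\Delta_t,\qquad\mathbb E\sup|\Delta_t|=O(L^Mt^{n+1}).$$
Here $D_0$ is the identity, and $D_j$ is a differential operator of order at most $j$ whose coefficients are polynomials of degree at most $2j$ with bounded coefficients. Put
$$Z_t=X+\eta Y+\sum_{j=1}^nt^jD_j(X-v).$$
Choose $N$ large in terms of $A$ and $n$. By Lemma 1, it suffices to expand $\log\mathbb P(Z_t\ge v\text{ on }K_{p,\rho})$.

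Let $S\subset K_{p,\rho}$ be finite, and give the space of signed measures on $S$ the Hilbert norm $\|\cdot\|_*$. All bounds below are uniform in $S$.

*The covariance.* Write $\int D_jX\,d\psi=\langle A_j\psi,W\rangle$. Let $\mathcal H$ be the harmonic oscillator $-\nabla^2+|y|^2$ on $L^2(\mathbb R^d)$. The Fourier transform of $\mathcal H^dA_j\psi$ is a combination, with bounded coefficients, of boundedly many terms $\lambda^\alpha\,\overline{\partial^i\hat q}\,\partial^{i'}\hat\psi$ of bounded orders. By Lemma 5, $\|\mathcal H^dA_j\psi\|_2\le CL^M\|\psi\|_*$. Since $\mathcal H^{-d}$ is Hilbert–Schmidt, $\|A_j\|_{\rm HS}=O(L^M)$ for $0\le j\le n$.

*The mean.* The function $f=\zeta(\cdot/(8dL))D_jv$ satisfies $|\partial^\alpha f|\le C_\alpha L^{M-|\alpha|}$. Hence $|\hat f(\lambda)|\le C_kL^M(1+L|\lambda|)^{-k}$ for all $k$. Since $|\hat q|\ge c$ near the origin,
$$\int\frac{|\hat f|^2\,d\lambda}{|\hat q|^2+\eta^2(1+|\lambda|^2)^{-2d}}=O(L^M).$$
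By Cauchy–Schwarz, $|\int D_jv\,d\psi|\le CL^M\|\psi\|_*$.

*Analytic continuation.* In an orthonormal basis for $\|\cdot\|_*$, the vector $Z_t|_S$ therefore has a normal law with mean $m_t$ and covariance $\mathrm{Id}+T_t$. Here $m_t$ and $T_t$ are polynomials in $t$ that vanish at $0$, and
$$\epsilon:=|m_t|+\|T_t\|_{\rm HS}\le CL^M|t|\qquad\text{for complex }|t|\le1.$$
With $U=\mathrm{Id}-(\mathrm{Id}+T_t)^{-1}$, the logarithm of the density with respect to the law at $t=0$ is
$$\ell_t(\xi)=\tfrac12(\xi^\top U\xi-\mathrm{tr}\,U)+m_t^\top(\mathrm{Id}-U)\big(\xi-\tfrac12m_t\big)+\tfrac12\mathrm{tr}\big(U-\log(\mathrm{Id}+T_t)\big).$$
This is holomorphic in $t$ while $\epsilon<1/2$. The last trace is $O(\epsilon^2)$, since its linear terms cancel. So $\ell_t$ has Gaussian $L^2$ norm $O(\epsilon)$.

Let $G=\{Z_0\ge v\text{ on }S\}$. By Theorem 1 and Lemma 1, $\mathbb P(G)\ge e^{-CL^d}$. By Jensen's inequality and (A4),
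$$\mathbb E\big[e^{|\ell_t|}\mid G\big]\le\big(C/\mathbb P(G)\big)^{C\epsilon}\le\tfrac32$$
for $|t|\le2L^{-M}$, after increasing $M$. Thus
$$\frac{\mathbb P(Z_t\ge v\text{ on }S)}{\mathbb P(G)}=\mathbb E[e^{\ell_t}\mid G]$$
extends holomorphically to this disc and stays within $1/2$ of $1$. Its logarithm is holomorphic and bounded by 1.

Let $S$ increase to a dense subset of $K_{p,\rho}$. By Montel's theorem the same conclusion holds in the limit, and Cauchy's estimates give the expansion. The coefficients are derivatives at $t=0$ of a jointly measurable function, so they are measurable. ∎

*Proof of Theorem 2.* Insert (B.6) and Lemma 6 into (B.7), and collect powers of $r$. This gives
$$F(rK)=\sum_{j=0}^{n+1}a_{j,L}\,r^{d-j}+O(L^Mr^{d-n-2}),\qquad a_{0,L}=\theta^{(L)}\mathcal L_d(K),$$
for $L^{2M}\le r\le4L^{2M}$. So (B.8) holds with $J=n+1$ and $\gamma_0=n+3/2$, and matching of scales gives the expansion. Its coefficients do not depend on $n$, by uniqueness of asymptotic expansions. The constant $\theta=\lim_k\theta^{(L_k)}$ does not depend on $K$, and it is positive because $F(rK)\ge cr^d$. ∎

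### B.5. Proofs of Theorem 3 and Proposition 1

For finite $\sigma$, we replace Lemma 6 by a first variation formula.

**Lemma 7.** *There is $M$ with the following property. Let $K\subset B(0,4dL)$ be compact and nonempty, and let $v=v^\pm$. There is a linear functional $\mathcal D$ on vector fields on $K$, with $|\mathcal D(V)|\le CL^M\sup|V|$, such that for fixed $A$, $L^{-A}\le\delta\le L^{-M}$ and $\|V\|_{\rm Lip}\le\delta$,*
$$F((\mathrm{Id}+V)K;v)=F(K;v)+\mathcal D(V)+O(L^M\delta^{1+\beta/2}).$$

*Proof.* Let $h=\mathbf 1_{B(0,6dL)}/\int q$ and $b=1/\|h\|\asymp L^{-d/2}$. Let $\xi=b\langle h,W\rangle$. The field $Z=X-b\xi\,(q*h)$ is independent of the standard normal variable $\xi$. Since $q*h=1+O(L^{-\infty})$ on $B(0,5dL)$, Lemma 1 lets us replace $X$ by $\tilde X=Z+b\xi$.

Put $Y=Z-v$, and let $\tilde X'$ be an independent copy of $\tilde X$. For a random function $G$ on $K$ determined by $(Z,\tilde X')$, set
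$$p(G)=\mathbb P(\tilde X+G\ge v\text{ on }K)=\mathbb E\,\Phi\big(\min_K(Y+G)/b\big).$$
We have $p(0)\ge e^{-CL^d}$. Let $\Omega_0$ be the event that $Y$ and $\tilde X'$ have $C^{1,\beta}$ norms at most $L^{2d+1}$ on $B(0,5dL)$. By (A1), $\mathbb P(\Omega_0^c)=p(0)O(L^{-\infty})$.

Let $x_*$ be the lexicographically first minimizer of $Y$ on $K$, and define
$$\mathbb E^*[\,\cdot\,]=\mathbb E\Big[\,\cdot\ \mathbf 1_{\Omega_0}\frac{\Phi'(Y(x_*)/b)}{b\,p(0)}\Big].$$
Since $|\Phi^{(i)}(x)|\le C(1+|x|)^i\Phi(x)$ for $i=1,2$, we have $\mathbb E^*[1]=O(L^M)$. If $|G|\le\epsilon\le L^{-M}$ on $\Omega_0$, the same bounds and Taylor's formula give
$$\frac{p(G)}{p(0)}=1+\mathbb E^*\big[\min_K(Y+G)-Y(x_*)\big]+O(L^M\epsilon^2)+O(L^{-\infty}).\tag{B.9}$$

The deformed set corresponds to $G=Y(\cdot+V)-Y$. On $\Omega_0$ this equals $G_1+O(L^M\delta^{1+\beta})$, where $G_1=\nabla Y\cdot V$. Let $x_1$ be the first minimizer of $Y+G_1$. On $\Omega_0$,
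$$Y(x_1)-Y(x_*)\le L^M\delta,\qquad G_1(x_1)\le\min_K(Y+G_1)-Y(x_*)\le G_1(x_*),$$
and $|G_1(x_1)-G_1(x_*)|\le L^M\delta|x_1-x_*|^\beta$. Take $\mathcal D(V)=-\mathbb E^*[\nabla Y(x_*)\cdot V(x_*)]$. By (B.9) and Hölder's inequality, it remains to prove
$$\mathbb E^*|x_1-x_*|=O(L^M\sqrt\delta).\tag{B.10}$$

The field $\tilde X+\sqrt\delta\tilde X'$ has the law of $\sqrt{1+\delta}\,\tilde X$. So (B.9) gives
$$p(\sqrt\delta\tilde X')=p\big(v-v/\sqrt{1+\delta}\big)=p(0)\big(1+O(L^M\delta)\big).$$
On the other hand, on $\Omega_0$,
$$\min_K(Y+\sqrt\delta\tilde X')-Y(x_*)\le\sqrt\delta\,\min\big(\tilde X'(x_*),\tilde X'(x_1)\big)+L^M\delta.$$
Given $Z$, the last minimum has mean $-(2\pi)^{-1/2}$ times the standard deviation of $\tilde X'(x_*)-\tilde X'(x_1)$. Because $X$ has a spectral density, this standard deviation is at least $c\min(1,|x_1-x_*|)-O(L^{-\infty})$. Applying (B.9) with $G=\sqrt\delta\tilde X'$ yields
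$$\sqrt\delta\;\mathbb E^*\min(1,|x_1-x_*|)=O(L^M\delta).$$
Since $|x_1-x_*|\le8dL$, this proves (B.10). ∎

*Proof of Theorem 3.* By isotropy, Lemma 4 and (B.7) remain true when $\varphi_L$ is replaced by its average $\bar\varphi_L$ over the orthogonal group. We may evaluate $\bar\varphi_L$ in principal coordinates at $p$. There $K_{p,\rho}$ does not depend on $p$, and in Lipschitz norm,
$$\Psi_{1/r}-\mathrm{Id}=-\frac1{2r}\sum_ik_i(p)\,y_i^2\,e_d+O(L^3r^{-2}).$$
Lemma 7 and (B.6), averaged over the group, give
$$\bar\varphi_L(\Psi_{1/r}K_{p,\rho})=c_0(\rho)+\frac1r\sum_{i=1}^{d-1}k_i(p)\,c_i(\rho)+O(L^Mr^{-1-\beta/2}).$$
The functions $c_i=O(L^M)$ depend on $L$, but not on $K$, $p$ or $r$. The left side does not depend on how the principal directions are numbered. Averaging over the numberings, we may take $c_1=\dots=c_{d-1}$. Then (B.7) reads
$$F(rK)=\sum_{j=d-2}^d\theta_{j,L}\,C_j(K)\,r^j+O(L^Mr^{d-2-\beta/2}),$$
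with $\theta_{j,L}$ independent of $K$.

For $A=4M/\beta$, this is (B.8) with $J=2$ and $\gamma_0=2+\beta/4$. Matching of scales for the unit ball shows that the $\theta_{j,L_k}$ converge at the required rates. The result follows for every $K$, and $\theta_d>0$ by positivity. ∎

*Proof of Proposition 1.* Take $L=r^\epsilon$ with $\epsilon>0$ small. The map $y\mapsto y\,(1+h(y/|y|)/r)$ sends $B(0,r)$ onto $B_{r,h}$, and it differs from the identity by $O(\delta)$ in Lipschitz norm.

Apply Lemma 4 to both sets. The integrands differ only for $x$ within distance $2dL$ of the sphere. For such $x$, use (B.6) and Lemma 7 with $K=(B(0,r)-x)\cap B(0,4dL)$. Integration gives a linear functional $\mathcal D_r$, continuous for the supremum norm, such that
$$F(B_{r,h})-F(B(0,r))=\mathcal D_r(h)+O(r^{d-1}L^M\delta^{1+\beta/2}).$$
Since $\delta\le r^{-1/3}$, the error is $O(\delta r^{d-1-c})$ for small $\epsilon$.

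The left side is unchanged when $h$ is rotated. Averaging over rotations replaces $\mathcal D_r(h)$ by $\mathcal D_r(1)\int h/(d\kappa_d)$. Finally, take $h\equiv r^{-1/2}$ and use Theorem 3. After decreasing $c$, this gives $\mathcal D_r(1)=d\kappa_d\theta r^{d-1}+O(r^{d-1-c})$. ∎

### B.6. Proof of Theorem 4

Proposition 1 with constant $h$ gives, locally uniformly in $t$,
$$I\big(r+t/(d\kappa_db_r)\big)\big/I(r)\to e^{-t}.\tag{B.11}$$

*Step 1: distant centres are unlikely.* Let $\pi(s)$ be the probability that $B(s,r)\subset E_X(u)$, given that $B(0,r)\subset E_X(u)$. We distinguish three ranges, for large $r$.

- If $1/b_r\le|s|\le r^{-1/2}$, then (2) and Proposition 1 give $\pi(s)\le e^{-cb_r|s|}$.
- If $r^{-1/2}\le|s|\le r$, the radial function of $B(s,r)$ is at least $r+\frac5{16}|s|$ in directions $e$ with $e\cdot s\ge\frac34|s|$. The union of the two balls thus contains $B_{r,h}$ with $h(e)=r^{-1/2}(e\cdot s/|s|-\frac34)_+$. So $\pi(s)\le e^{-cr^{d-3/2}}$.
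- If $|s|\ge r$, then $B(s,r)$ contains a ball of radius $r/4$ at distance at least $r/2$ from $B(0,r)$. Theorem 1 and positivity give $\pi(s)\le e^{-cr^d}$.

Consequently,
$$\lim_{D\to\infty}\limsup_{r\to\infty}\ b_r^d\int_{D/b_r\le|s|\le r^4}\pi(s)\,ds=0.\tag{B.12}$$

*Step 2: one block.* Let $T$ be a cube with side between $r$ and $2r^3$, and put
$$V=b_r^d\,\mathcal L_d\{s\in T:B(s,r)\subset E_X(u)\}.$$
By Corollary 2, all conditional moments of the bounded variable $\mathcal L_d(\mathcal Z_r\cap B(0,D))$ converge to those of $\mathcal L_d(\mathcal Z\cap B(0,D))$. With (B.12), it follows that the law of $V$ given $B(s,r)\subset E_X(u)$ converges to that of $\mathcal L_d(\mathcal Z)$. The convergence is uniform over $s\in T$ at distance at least 1 from $\partial T$.

For $\eta>0$ we have $\min(V/\eta,1)=V\min(1/\eta,1/V)$. Writing the factor $V$ as an integral over $T$,
$$\mathbb E\min(V/\eta,1)\sim\mathcal L_d(T)\,b_r^d\,e^{-F(B(0,r))}\,\mathbb E\min\big(1/\eta,1/\mathcal L_d(\mathcal Z)\big).\tag{B.13}$$
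We claim that, for cubes with side between $r$ and $r^3$,
$$\mathbb P\big(\max_T\tilde R^{(u)}>r\big)\sim\mathcal L_d(T)\,I(r).\tag{B.14}$$
The left side is at least $\mathbb E\min(V/\eta,1)$. Letting $\eta\to0$ in (B.13) and using (A5) gives the lower bound.

For the upper bound, define $V'$ as $V$, with radius $r'=r-\epsilon/b_r$ and with $T$ enlarged by 1 on each side. If $\tilde R^{(u)}(s)>r$ for some $s\in T$, then $B(s',r')\subset E_X(u)$ whenever $|s'-s|\le\epsilon/b_r$. So $V'\ge\eta:=\kappa_d\epsilon^d/2$. By (B.13) and (B.11), the probability is at most $(e^{d\kappa_d\epsilon}+o(1))\mathcal L_d(T)I(r)$. Letting $\epsilon\to0$ proves (B.14).

*Step 3: the whole window.* Suppose that $r\to\infty$ and $n^dI(r)\to\tau\in(0,\infty)$. Then $\log n\asymp r^d$. Place in $[0,n]^d$ a regular array of cubes of side $r^3$, separated by gaps of width $r^2$. The rest of the window is covered by cubes of side $r^2$ with total volume $o(n^d)$. By (B.14), it contains a point with $\tilde R^{(u)}>r$ with probability $o(1)$.

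Fix $N$ large, and let $X_r$ be the truncated field of Appendix B.1. By (A1) and a union bound, $|X-X_r|\le r^{-N}$ on the $r$-neighbourhood of the window, with probability tending to 1. For each choice of sign, the events
$$\big\{X_r\pm r^{-N}>u\text{ on }B(s,r)\text{ for some }s\in T\big\}$$
are independent as $T$ ranges over the array. By Lemma 1 and (B.14), each has probability $(1+o(1))\mathcal L_d(T)I(r)$. These events bound the corresponding events for $X$ from both sides, so
$$\mathbb P(M_n\le r)\to e^{-\tau}.$$

Take $r=r_n+t/(d\kappa_db_{r_n})$. By (B.11), $\tau=e^{-t}$, which proves the Gumbel limit. The asymptotic formula for $r_n$ follows from Theorem 3.

By (B.11) again, $-\log(n^dI(M_n))$ has the same Gumbel limit. For $d=2$, Theorem 3 gives
$$I(r)\sim\pi\theta_2^2r^2\exp(-\pi\theta_2r^2-\pi\theta_1r-\theta_0),$$
and $\pi\theta_2M_n^2/(2\log n)\to1$ in probability. This proves the last assertion. ∎
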